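\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,mathtools,enumitem,hyperref}

\newenvironment{aenumerate}{\begin{enumerate}[label={\textup{(\alph*)}}]}{\end{enumerate}}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\kk}{\Bbbk}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\rH}{\mathrm{H}}
\newcommand{\rc}{\mathrm{c}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\cHom}{\mathcal{H}\mathit{om}}
\DeclareMathOperator{\cExt}{\mathcal{E}\mathit{xt}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Spec}{Spec}
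\DeclareMathOperator{\rank}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Mukai bundles via morphisms to Grassmannians}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Mukai's theorem on exceptional vector bundles on prime Fano threefolds of genus $g=r\cdot s\ge 6$, which was first proved in full by Bayer, Kuznetsov, and Macr\`i.

Instead of extending a bundle from a K3 hyperplane section to the threefold, we extend the morphism to a Grassmannian that it defines. The obstructions vanish by an elementary inequality for spherical bundles on K3 surfaces of Picard rank one. The argument is uniform in $r$ and $s$ and does not use the bound $g\le 12$.
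\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}\label{sec:intro}

A smooth projective threefold $X$ is a {\sf prime Fano threefold} if the class $H\coloneqq -K_X$ is ample and generates $\Pic(X)$. Its {\sf genus} is the integer $g$ with
\begin{equation*}
H^3=2g-2.
\end{equation*}
For $g\le 5$ these threefolds are weighted complete intersections. Mukai's description of the remaining ones starts from a vector bundle that maps $X$ to a Grassmannian.

\subsection{Mukai's Theorem}

The following result was announced in~\cite{Muk89} and proved in~\cite[Theorem~1.1]{BKM}. The purpose of this paper is to give a simpler proof.

\begin{theorem}\label{thm:main}
Let $r,s\ge 2$ be integers with $r\cdot s\ge 6$, and let $X$ be a smooth prime Fano threefold of genus $g=r\cdot s$ over an algebraically closed field $\kk$ of characteristic zero. Up to isomorphism, $X$ carries exactly one vector bundle $\cU_X$ such that
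\begin{aenumerate}
\item\label{it:rank} $\rank(\cU_X)=r$ and $\rc_1(\cU_X)=K_X$;
\item\label{it:acyclic} $\rH^\bullet(X,\cU_X)=0$;
\item\label{it:gg} $\cU_X^\vee$ is globally generated, $h^0(\cU_X^\vee)=r+s$, and $\rH^{>0}(X,\cU_X^\vee)=0$.
\end{aenumerate}
This bundle is exceptional, i.e., $\Ext^\bullet(\cU_X,\cU_X)=\kk$.
\end{theorem}

A bundle with properties \ref{it:rank}--\ref{it:gg} is called a {\sf Mukai bundle of type $(r,s)$} on $X$.

\subsection{Spherical bundles on K3 surfaces}

Over $\CC$, a very general $S\in|H|$ is a {\sf prime K3 surface of genus $g$}: a smooth K3 surface whose Picard group is generated by an ample class $H$ with $H^2=2g-2$. The vanishing results that drive our proof all come from one statement about such surfaces (see \S\ref{ss:notation} for the terminology).

\begin{theorem}\label{thm:vanishing}
Let $\cA$ and $\cB$ be stable spherical bundles on a prime $K3$ surface of genus $g$, of ranks $a$ and $b$ and slopes $\alpha>\beta$. If $ab\le g$ and $\Ext^1(\cA,\cB)\ne0$, then
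\begin{equation*}
ab=g
\qquad\text{and}\qquad
\alpha-\tfrac1a=\beta+\tfrac1b\in\ZZ.
\end{equation*}
\end{theorem}

To prove it, we filter a non-split extension by stable sheaves and add up Mukai's inequalities for the factors. This method is taken from~\cite[Lemma~4.12]{BKM}, which in effect treats, by a case analysis for $r\in\{2,3\}$, the case $n=1$ of our Proposition~\ref{prop:vanishing}\ref{it:tangent}. It is also used in~\cite[Proposition~3.2]{KT} to prove the essential case of Proposition~\ref{prop:vanishing}\ref{it:acm}. What we add is the linear function~\eqref{eq:lambda}, which removes the case analysis and handles all ranks and twists at once. For the cohomology of a single spherical bundle, much more is known by wall-crossing, see~\cite{CNY,Liu}.

\subsection{Our argument for Theorem~\ref{thm:main}}

The surface $S$ has its own Mukai bundle $\cU_S$, and the problem is to extend it to $X$. The obstructions to extending $\cU_S$ over the infinitesimal neighborhoods of $S$ lie in the groups $\rH^2(S,\cU_S^\vee\otimes\cU_S(-n))$, $n\ge1$, and none of these groups is zero. We therefore extend the bundle \emph{together with the sections of its dual}, that is, we extend the morphism
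\begin{equation*}
\gamma\colon S\to\Gr(r,r+s).
\end{equation*}
The obstructions now lie in $\rH^1(S,\gamma^*\cT_{\Gr}(-n))$, and these groups vanish by Theorem~\ref{thm:vanishing}.

Two steps of this process suffice. Once $\gamma$ is extended to the divisor $3S$, its Pl\"ucker coordinates lift to sections of $\cO_X(H)$. The lifts satisfy the Pl\"ucker relations, because a section of $\cO_X(2H)$ vanishing on $3S$ is zero. So $\gamma$ extends to the complement of a finite subset of $X$, and $\cU_S$ extends to a reflexive sheaf on $X$. Local freeness and the other assertions of Theorem~\ref{thm:main} then follow by restricting to $S$ and using Theorem~\ref{thm:vanishing} again.

Beyond textbook material we use three classical theorems, all of which are also used in~\cite{BKM}: the very ampleness of $H$, the Noether--Lefschetz theorem, and the existence theorem for special divisors on curves.

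\subsection{Further generalizations}

With small changes the argument gives Mukai sheaves on threefolds with factorial terminal singularities, see Remark~\ref{rem:singular}. On the other hand, like the argument of~\cite{BKM}, it needs a hyperplane section of Picard rank one. So it does not apply as it stands to nonfactorial threefolds or in positive characteristic.

\subsection{History of Theorem~\ref{thm:main}}

Mukai's plan in~\cite{Muk89} was to extend $\cU_S$ by a theorem of Fujita~\cite{Fuj}. As pointed out in~\cite[\S1.5]{BKM}, this fails because of the nonzero groups $\rH^2$ above. Our proof can be seen as a repair of this plan, and our criterion for local freeness is the one in Fujita's theorem. Mukai sketched a substitute for that theorem in~\cite[\S6]{Muk02}, based on the projective models of K3 surfaces of small genus. We know this sketch only through~\cite{BKM,BKM2}, and it may overlap with \S\ref{ss:extension}; no projective models are used here. Extending a morphism from an ample divisor through its infinitesimal neighborhoods is itself a standard technique, see, e.g., \cite{Litt}.

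For $r=2$ there are approaches through elliptic curves, due to Gushel$'$ for $g\in\{6,8\}$ and to Ciliberto, Flamini, and Knutsen for all even $g$; the latter uses the irreducibility of the moduli space of Fano threefolds. We refer to~\cite[\S1.5]{BKM} for an account of these.

The first complete proof for all $(r,s)$ is that of Bayer, Kuznetsov, and Macr\`i~\cite{BKM}. They take a pencil of hyperplane sections through a Brill--Noether--Petri general curve, find a possibly singular member with a special divisor class, and obtain $\cU_X$ by an elementary transformation along that member. This requires a stability criterion for Lazarsfeld bundles on du Val K3 surfaces of any Picard rank and a uniqueness theorem for an extension class on the curve. Both are proved for $r\in\{2,3\}$, which suffices because $g\le12$. Tanaka~\cite{Tan} constructs Mukai bundles for $g\ge8$ in positive characteristic by specializing these divisor classes from characteristic zero. Our proof works on a single smooth surface and needs neither the pencil, nor Petri generality, nor special divisor classes.

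\subsection{Notation and conventions}\label{ss:notation}

The base field is $\CC$, except in \S\ref{ss:proof}, where we pass to arbitrary $\kk$. Sheaves are coherent, and $\cF(n)$ stands for $\cF\otimes\cO(nH)$.

Let $\cF$ be a sheaf of rank $\rho>0$ on a prime K3 surface of genus $g$, with $\rc_1(\cF)=dH$. Its {\sf slope} and {\sf Mukai vector} are
\begin{equation*}
\mu(\cF)\coloneqq d/\rho,
\qquad
v(\cF)\coloneqq(\rho,dH,z),
\qquad\text{where } z\coloneqq\chi(\cF)-\rho.
\end{equation*}
The Mukai vector is additive in exact sequences, and the Riemann--Roch formula reads
\begin{equation}\label{eq:rr}
\chi(\cF_1,\cF_2)\coloneqq\sum(-1)^i\dim\Ext^i(\cF_1,\cF_2)=\rho_1z_2+\rho_2z_1-(2g-2)d_1d_2.
\end{equation}
{\sf Stable} always means torsion free and slope stable. A sheaf $\cF$ is {\sf spherical} if $\Hom(\cF,\cF)=\CC$ and $\Ext^1(\cF,\cF)=0$. For vector bundles both properties are preserved by twisting and dualizing.

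\section{Spherical bundles on K3 surfaces}\label{sec:spherical}

This section contains the proof of Theorem~\ref{thm:vanishing}. We fix a prime K3 surface $S$ of genus $g$.

\subsection{Stable sheaves}

We use the following standard facts, see~\cite[Chapter~1]{HL}.
\begin{enumerate}[label={\textup{(S\arabic*)}}]
\item\label{s:hom} If $\varphi\colon\cF_1\to\cF_2$ is a nonzero morphism of stable sheaves, then $\mu(\cF_1)\le\mu(\cF_2)$. If the slopes are equal and both sheaves are locally free, then $\varphi$ is an isomorphism.
\item\label{s:simple} If $\cF$ is stable, then $\Hom(\cF,\cF)=\CC$, and $\cF^{\vee\vee}$ is a stable bundle of the same slope.
\item\label{s:filtration} Every torsion free sheaf has a filtration with stable factors of non-increasing slopes. It is obtained by refining the Harder--Narasimhan filtration by saturated subsheaves.
\end{enumerate}

\begin{lemma}[Mukai's inequality, \cite{Muk87}]\label{lem:mukai}
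If $\cF$ is stable and $v(\cF)=(\rho,dH,z)$, then
\begin{equation*}
\rho z\le(g-1)d^2+1,
\end{equation*}
with equality if and only if $\cF$ is spherical.
\end{lemma}

\begin{proof}
By~\ref{s:simple} and Serre duality, $\chi(\cF,\cF)=2-\dim\Ext^1(\cF,\cF)$. Now apply~\eqref{eq:rr}.
\end{proof}

\subsection{Proof of the vanishing theorem}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:vanishing}}]
Take a non-split extension
\begin{equation}\label{eq:extension}
0\to\cB\to\cG\to\cA\to0
\end{equation}
and a filtration of $\cG$ as in~\ref{s:filtration}. Let $\cG_1,\dots,\cG_m$ be its factors, of ranks $\rho_i$ and slopes $\mu_1\ge\dots\ge\mu_m$, so that $\cG_1$ is a subsheaf and $\cG_m$ is a quotient of $\cG$. We claim that
\begin{equation}\label{eq:strict}
\alpha>\mu_1\ge\dots\ge\mu_m>\beta.
\end{equation}
The sheaf $\cG_1$ is saturated in $\cG$, hence reflexive, hence locally free. If $\mu_1\ge\alpha$, then $\Hom(\cG_1,\cB)=0$, so the composition $\cG_1\to\cG\to\cA$ is nonzero. By~\ref{s:hom} it is an isomorphism, and~\eqref{eq:extension} splits. Likewise, if $\mu_m\le\beta$, then $\Hom(\cA,\cG_m^{\vee\vee})=0$, so the composition $\cB\to\cG\to\cG_m^{\vee\vee}$ is nonzero. It is then an isomorphism, and again~\eqref{eq:extension} splits. This proves~\eqref{eq:strict}.

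Since $a\alpha$, $b\beta$, and $\rho_i\mu_i$ are integers, \eqref{eq:strict} implies
\begin{equation}\label{eq:gaps}
\alpha-\mu_i\ge\frac1{a\rho_i}
\qquad\text{and}\qquad
\mu_i-\beta\ge\frac1{b\rho_i}.
\end{equation}

For a sheaf $\cF$ with $v(\cF)=(\rho,dH,z)$ we set
\begin{equation}\label{eq:lambda}
\lambda(\cF)\coloneqq z-(g-1)\big((\alpha+\beta)d-\alpha\beta\rho\big).
\end{equation}
This function is additive in exact sequences. If $\cF$ is stable of slope $\mu$, Lemma~\ref{lem:mukai} says that $z\le\frac1\rho+(g-1)\rho\mu^2$, that is,
\begin{equation*}
\lambda(\cF)\le\frac1\rho-(g-1)\,\rho\,(\alpha-\mu)(\mu-\beta),
\end{equation*}
with equality if $\cF$ is spherical. Thus $\lambda(\cA)=\frac1a$ and $\lambda(\cB)=\frac1b$, while~\eqref{eq:gaps} and $ab\le g$ give
\begin{equation}\label{eq:factor}
\lambda(\cG_i)\le\frac1{\rho_i}-\frac{g-1}{ab\rho_i}=\frac{ab-g+1}{ab\rho_i}\le\frac1{ab}.
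\end{equation}
Summing over $i$ and using $m\le\sum\rho_i=a+b$, we obtain
\begin{equation*}
\frac{a+b}{ab}=\lambda(\cA)+\lambda(\cB)=\sum_{i=1}^m\lambda(\cG_i)\le\frac m{ab}\le\frac{a+b}{ab}.
\end{equation*}
Hence $m=a+b$, so $\rho_i=1$ and $\mu_i\in\ZZ$ for all $i$, and both inequalities in~\eqref{eq:factor} are equalities. The second gives $ab=g$. The first forces equalities in~\eqref{eq:gaps}, so $\alpha-\frac1a=\mu_i=\beta+\frac1b$.
\end{proof}

\section{Mukai bundles on K3 surfaces}\label{sec:k3}

In this section we construct the Mukai bundle on a prime K3 surface and apply Theorem~\ref{thm:vanishing} to it. We fix a prime K3 surface $S$ of genus $g=r\cdot s$, where $r,s\ge2$, such that $H$ is very ample.

\begin{definition}\label{def:mb-s}
A vector bundle $\cU_S$ on $S$ is a {\sf Mukai bundle of type $(r,s)$} if $\rank(\cU_S)=r$, $\rc_1(\cU_S)=-H$, and $\cU_S^\vee$ is globally generated with $h^0(\cU_S^\vee)=r+s$ and $\rH^{>0}(S,\cU_S^\vee)=0$.
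\end{definition}

Given such a bundle, we set $V\coloneqq\rH^0(S,\cU_S^\vee)^\vee$ and define a bundle $\cU_S^\perp$ of rank $s$ by the evaluation sequence
\begin{equation}\label{eq:taut}
0\to\cU_S^\perp\to V^\vee\otimes\cO_S\to\cU_S^\vee\to0.
\end{equation}

\subsection{The Lazarsfeld construction}

The results of this subsection are well known and go back to Lazarsfeld~\cite{Laz} and Mukai~\cite{Muk87,Muk89}. We include the short proofs.

\begin{lemma}\label{lem:stable}
Let $\cF$ be a vector bundle on $S$ with $\rc_1(\cF)=-H$ and $\rH^0(S,\cF)=0$. If $\cF^\vee$ is globally generated, then $\cF$ is stable.
\end{lemma}

\begin{proof}
Let $\cQ$ be a torsion free quotient of $\cF^\vee$ of rank $0<q<\rank(\cF)$, with $\rc_1(\cQ)=dH$. As $\cQ$ is globally generated, $q$ general sections give a generically bijective map $\cO_S^{\oplus q}\to\cQ^{\vee\vee}$. Its determinant is a nonzero section of $\cO_S(d)$, so $d\ge0$. If $d=0$, the map is an isomorphism, and $\cF^\vee\to\cQ^{\vee\vee}\cong\cO_S^{\oplus q}$ yields a nonzero section of $\cF$, a contradiction. Hence $\mu(\cQ)\ge\frac1q>\mu(\cF^\vee)$. So $\cF^\vee$ is stable, and therefore so is $\cF$.
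\end{proof}

\begin{lemma}\label{lem:mb-s}
If $\cU_S$ is a Mukai bundle of type $(r,s)$, then $\cU_S$ and $\cU_S^\perp$ are stable and spherical. Any two Mukai bundles of type $(r,s)$ on $S$ are isomorphic.
\end{lemma}

\begin{proof}
Serre duality gives $\rH^0(S,\cU_S)=0$ and $v(\cU_S)=(r,-H,s)$. From~\eqref{eq:taut} we see that $\rH^0(S,\cU_S^\perp)=0$, that $v(\cU_S^\perp)=(s,-H,r)$, and that the dual of $\cU_S^\perp$ is globally generated. So both bundles are stable by Lemma~\ref{lem:stable} and, as $rs=g$, spherical by Lemma~\ref{lem:mukai}.

If $\cU_1$ and $\cU_2$ are Mukai bundles of type $(r,s)$, then $\chi(\cU_1,\cU_2)=2$ by~\eqref{eq:rr}. By Serre duality there is a nonzero morphism between them in one of the two directions, and it is an isomorphism by~\ref{s:hom}.
\end{proof}

\begin{proposition}\label{prop:existence-s}
There is a Mukai bundle of type $(r,s)$ on $S$.
\end{proposition}

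\begin{proof}
Let $j\colon C\hookrightarrow S$ be any smooth curve in $|H|$; it has genus $g$ and normal bundle $\omega_C$. The existence theorem for special divisors~\cite[Theorem~V.1.1]{ACGH} states that every smooth curve of genus $g$ has a line bundle of degree $e$ with $h^0\ge r$, provided $r(g-e+r-1)\le g$. Taking $e=g+r-s-1$ and using Riemann--Roch, we find a line bundle $\xi$ on $C$ with
\begin{equation*}
r'\coloneqq h^0(\xi)\ge r
\qquad\text{and}\qquad
s'\coloneqq h^1(\xi)\ge s.
\end{equation*}
Among the line bundles of all degrees that satisfy these two inequalities, choose $\xi$ with $r'+s'$ maximal; this is possible because $r',s'\le g$. Then $\xi$ and $\eta\coloneqq\xi^{-1}\otimes\omega_C$ are globally generated. Indeed, if $P$ were a base point of $\xi$ or of $\eta$, then $\xi(-P)$ or $\xi(P)$, respectively, would contradict maximality.

Define a vector bundle $\cU_S$ of rank $r'$ with $\rc_1(\cU_S)=-H$ by the first of the following exact sequences; the second is its dual:
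\begin{gather*}
0\to\cU_S\to\rH^0(C,\xi)\otimes\cO_S\to j_*\xi\to0,\\
0\to\rH^0(C,\xi)^\vee\otimes\cO_S\to\cU_S^\vee\to j_*\eta\to0.
\end{gather*}
Recall that $\rH^1(S,\cO_S)=0$. The first sequence gives $\rH^0(S,\cU_S)=\rH^1(S,\cU_S)=0$, hence $\rH^{>0}(S,\cU_S^\vee)=0$. The second shows that $\cU_S^\vee$ is globally generated with $h^0(\cU_S^\vee)=r'+s'$. Thus $v(\cU_S)=(r',-H,s')$, and $\cU_S$ is stable by Lemma~\ref{lem:stable}. Now Lemma~\ref{lem:mukai} gives $r's'\le g=rs$, so $r'=r$ and $s'=s$.
\end{proof}

\subsection{Cohomology vanishing}

\begin{proposition}\label{prop:vanishing}
Assume $g=r\cdot s\ge6$ and let $\cU_S$ be the Mukai bundle of type $(r,s)$. Then
\begin{aenumerate}
\item\label{it:acm} $\rH^1(S,\cU_S(n))=\rH^1(S,\cU_S^\vee(n))=\rH^1(S,\cU_S^\perp(n))=0$ for all $n\in\ZZ$;
\item\label{it:tangent} $\Hom(\cU_S^\perp,\cU_S^\vee(-n))=\Ext^1(\cU_S^\perp,\cU_S^\vee(-n))=0$ for all $n\ge1$;
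\item\label{it:end} $\rH^1(S,\cU_S^\vee\otimes\cU_S(n))=0$ for all $n\in\ZZ$.
\end{aenumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:mb-s}, all twists of $\cU_S$, $\cU_S^\vee$, and $\cU_S^\perp$ are stable and spherical.

\ref{it:acm}
Let $\cF$ be one of these twists. Then $\rank(\cF)<g$ and $\mu(\cF)\ne0$. Depending on the sign of $\mu(\cF)$, Theorem~\ref{thm:vanishing} gives $\Ext^1(\cO_S,\cF)=0$ or $\Ext^1(\cF,\cO_S)=0$. The first space is $\rH^1(S,\cF)$ and the second is its dual.

\ref{it:tangent}
Take $\cA=\cU_S^\perp$ and $\cB=\cU_S^\vee(-n)$, so that
\begin{equation*}
a=s,\qquad \alpha=-\tfrac1s,\qquad b=r,\qquad \beta=\tfrac1r-n.
\end{equation*}
Since $(r,s)\ne(2,2)$, we have $\frac1r+\frac1s<1$. Hence $\alpha>\beta$, and $\Hom(\cA,\cB)=0$ by~\ref{s:hom}. For the same reason, $\alpha-\frac1a=-\frac2s$ and $\beta+\frac1b=\frac2r-n$ are not both integers, so $\Ext^1(\cA,\cB)=0$ by Theorem~\ref{thm:vanishing}.

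\ref{it:end}
The case $n=0$ holds because $\cU_S$ is spherical, so by Serre duality we may assume $n\ge1$. Tensoring~\eqref{eq:taut} with $\cU_S(n)$ gives an exact sequence
\begin{equation*}
V^\vee\otimes\rH^1(S,\cU_S(n))\to\rH^1(S,\cU_S^\vee\otimes\cU_S(n))\to\rH^2(S,\cU_S^\perp\otimes\cU_S(n)).
\end{equation*}
The left term is zero by~\ref{it:acm}. The right term is dual to $\Hom(\cU_S^\perp,\cU_S^\vee(-n))$, which is zero by~\ref{it:tangent}.
\end{proof}

\section{Mukai bundles on Fano threefolds}\label{sec:fano}

We now turn to Theorem~\ref{thm:main}. In \S\ref{ss:extension} we collect three general statements about passing from a hyperplane section to the threefold, in \S\ref{ss:bundle} we apply them to $\cU_S$, and in \S\ref{ss:proof} we deal with the base field.

Let $X$ be a smooth complex prime Fano threefold of genus $g=r\cdot s\ge6$, with $r,s\ge2$. We use two classical results.
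\begin{itemize}
\item The anticanonical class of a prime Fano threefold of genus at least $4$ is very ample, see~\cite[\S2.4 and \S4.1]{IP}.
\item (Noether--Lefschetz.) If $H$ is a very ample class on a smooth complex projective threefold $X$ and $\cO_X(K_X+H)$ is globally generated, then $\Pic(X)\to\Pic(S)$ is an isomorphism for very general $S\in|H|$, see~\cite[Theorem~1]{RS}.
\end{itemize}
Together with adjunction and Kodaira vanishing, they show that a very general $S\in|H|$ is a prime K3 surface of genus $g$, on which $H$ is very ample. We fix such an $S$. For every torsion free sheaf $\cF$ on $X$ and every $n\in\ZZ$ there is an exact sequence
\begin{equation}\label{eq:restriction}
0\to\cF(n-1)\to\cF(n)\to\cF(n)\vert_S\to0.
\end{equation}
Note also that $\omega_X\cong\cO_X(-1)$.

\subsection{Extension from a hyperplane section}\label{ss:extension}

\begin{proposition}\label{prop:extension}
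Let $Y\subset\P^N$ be a smooth variety cut out by quadrics, and let $\gamma\colon S\to Y$ be a morphism with $\gamma^*\cO_Y(1)\cong\cO_S(1)$. If
\begin{equation*}
\rH^1(S,\gamma^*\cT_Y(-1))=\rH^1(S,\gamma^*\cT_Y(-2))=0,
\end{equation*}
then $\gamma$ extends to a morphism $X\setminus Z\to Y$, where $Z$ is a finite set disjoint from $S$.
\end{proposition}

\begin{proof}
For $n\ge1$ let $S_n\subset X$ be the subscheme with ideal $\cO_X(-nS)$. The ideal of $S_n$ in $S_{n+1}$ has square zero and is isomorphic to $\cO_S(-n)$. Suppose that $\gamma_n\colon S_n\to Y$ extends $\gamma$. Since $Y$ is smooth, $\gamma_n$ extends to $S_{n+1}$ locally, and the local extensions form a torsor under the sheaf
\begin{equation*}
\cHom(\gamma_n^*\Omega_Y,\cO_S(-n))\cong\gamma^*\cT_Y(-n),
\end{equation*}
see~\cite[Expos\'e~III, \S5]{SGA1}. For $n=1,2$ this torsor is trivial by assumption. So $\gamma$ extends to a morphism $\gamma_3\colon S_3\to Y$.

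The kernel of $\Pic(S_{n+1})\to\Pic(S_n)$ is a quotient of $\rH^1(S,\cO_S(-n))=0$, hence $\gamma_3^*\cO_Y(1)\cong\cO_X(1)\vert_{S_3}$. Thus $\gamma_3$ is given by $N+1$ sections of $\cO_X(1)\vert_{S_3}$. Since $\rH^1(X,\cO_X(-2))=0$ by Kodaira vanishing, they lift to sections
\begin{equation*}
p_0,\dots,p_N\in\rH^0(X,\cO_X(1)).
\end{equation*}
The common zero locus $Z$ of the $p_i$ does not meet the ample divisor $S$, so it is finite. The $p_i$ define a morphism $X\setminus Z\to\P^N$ extending $\gamma$.

Let $q$ be a quadratic form vanishing on $Y$. Then $q(p_0,\dots,p_N)$ is a section of $\cO_X(2)$ that vanishes on $S_3$, so it comes from $\rH^0(X,\cO_X(-1))=0$. Therefore the morphism takes values in $Y$.
\end{proof}

The next two lemmas are standard; compare~\cite{Fuj} and~\cite[Lemma~5.8]{BKM}.

\begin{lemma}\label{lem:locally-free}
If $\cF$ is a reflexive sheaf on $X$ and $\rH^1(S,\cF(n)\vert_S)=0$ for all $n\in\ZZ$, then $\cF$ is locally free.
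\end{lemma}

\begin{proof}
By~\eqref{eq:restriction}, all the maps $\rH^2(X,\cF(n-1))\to\rH^2(X,\cF(n))$ are injective. Serre vanishing then gives $\rH^2(X,\cF(n))=0$ for all $n$, so $\Ext^1(\cF,\cO_X(n))=0$ for all $n$ by Serre duality. For $n\gg0$ the last group is $\rH^0(X,\cExt^1(\cF,\cO_X)(n))$, hence $\cExt^1(\cF,\cO_X)=0$.

A reflexive sheaf has depth at least $2$ at closed points. By the Auslander--Buchsbaum formula, $\cF$ locally has a free resolution $0\to\cF_1\to\cF_0\to\cF\to0$. This resolution splits locally because $\cExt^1(\cF,\cO_X)=0$.
\end{proof}

\begin{lemma}\label{lem:lefschetz}
Let $\cF$ be a vector bundle on $X$ with $\rH^i(S,\cF(-n)\vert_S)=0$ for $i\in\{0,1\}$ and all $n\ge0$. Then $\rH^0(X,\cF)=\rH^1(X,\cF)=0$.
\end{lemma}

\begin{proof}
Let $i\in\{0,1\}$. By~\eqref{eq:restriction}, the map $\rH^i(X,\cF(-n-1))\to\rH^i(X,\cF(-n))$ is surjective for all $n\ge0$. For $n\gg0$ its source is zero by Serre duality and Serre vanishing.
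\end{proof}

\subsection{The Mukai bundle}\label{ss:bundle}

Let $\cU_S$ be the Mukai bundle of type $(r,s)$ on $S$ given by Proposition~\ref{prop:existence-s}.

\begin{proposition}\label{prop:existence-x}
There is a Mukai bundle of type $(r,s)$ on $X$.
\end{proposition}

\begin{proof}
The sequence~\eqref{eq:taut} is the pullback of the dual tautological sequence under a morphism $\gamma\colon S\to\Gr(r,V)$. With respect to the Pl\"ucker embedding we have
\begin{equation*}
\gamma^*\cO(1)\cong\det(\cU_S^\vee)\cong\cO_S(1)
\qquad\text{and}\qquad
\gamma^*\cT_{\Gr(r,V)}\cong\cHom(\cU_S^\perp,\cU_S^\vee).
\end{equation*}
The Grassmannian is cut out by quadrics, so by Propositions~\ref{prop:vanishing}\ref{it:tangent} and~\ref{prop:extension} the morphism $\gamma$ extends to $X\setminus Z$, where $Z$ is finite and disjoint from $S$.

Pull back the dual tautological sequence to $X\setminus Z$ and push it forward to $X$. Since $Z$ has codimension at least $2$, this pushforward takes vector bundles to coherent reflexive sheaves and $\cO_{X\setminus Z}$ to $\cO_X$. We get an exact sequence
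\begin{equation*}
0\to\cK\to V^\vee\otimes\cO_X\to\cE\to\cQ\to0,
\end{equation*}
where $\cK$ and $\cE$ are reflexive, $\cK\vert_S\cong\cU_S^\perp$, $\cE\vert_S\cong\cU_S^\vee$, and the cokernel $\cQ$ is supported on $Z$. By Proposition~\ref{prop:vanishing}\ref{it:acm} and Lemma~\ref{lem:locally-free}, both $\cK$ and $\cE$ are locally free. So the stalks of $\cQ$ have projective dimension at most $2$. But a nonzero module of finite length over a regular local ring of dimension $3$ has projective dimension $3$. Hence $\cQ=0$, and $\cE$ is globally generated.

Set $\cU_X\coloneqq\cE^\vee$. Then $\cU_X\vert_S\cong\cU_S$, so $\cU_X$ has rank $r$ and $\rc_1(\cU_X)=-H$. For $n\ge0$ the bundles $\cU_S(-n)$ and $\cU_S^\vee(-1-n)$ are stable of negative slope, so they have no sections, and they have no $\rH^1$ by Proposition~\ref{prop:vanishing}\ref{it:acm}. By Lemma~\ref{lem:lefschetz}, the bundles $\cU_X$ and $\cU_X^\vee(-1)$ have no $\rH^0$ and no $\rH^1$. They are Serre dual to each other, so
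\begin{equation*}
\rH^\bullet(X,\cU_X)=\rH^\bullet(X,\cU_X^\vee(-1))=0.
\end{equation*}
Now~\eqref{eq:restriction} gives $\rH^\bullet(X,\cU_X^\vee)\cong\rH^\bullet(S,\cU_S^\vee)$, which has dimension $r+s$ and sits in degree $0$.
\end{proof}

Uniqueness and exceptionality come from a single computation.

\begin{proposition}\label{prop:unique}
If $\cU_1$ and $\cU_2$ are Mukai bundles of type $(r,s)$ on $X$, then $\Ext^{>0}(\cU_1,\cU_2)=0$, and $\Hom(\cU_1,\cU_2)$ is spanned by one isomorphism.
\end{proposition}

\begin{proof}
By Serre duality $\rH^\bullet(X,\cU_i^\vee(-1))=0$, hence $\rH^\bullet(S,\cU_i^\vee\vert_S)\cong\rH^\bullet(X,\cU_i^\vee)$. So $\cU_i\vert_S$ satisfies Definition~\ref{def:mb-s}, and $\cU_i\vert_S\cong\cU_S$ by Lemma~\ref{lem:mb-s}.

Let $\cF\coloneqq\cU_1^\vee\otimes\cU_2$. Both $\cF$ and $\cF^\vee$ restrict to $\cU_S^\vee\otimes\cU_S$. For $n\ge1$ the bundle $\cU_S^\vee\otimes\cU_S(-n)$ has no sections by~\ref{s:hom} and no $\rH^1$ by Proposition~\ref{prop:vanishing}\ref{it:end}. Thus Lemma~\ref{lem:lefschetz} gives
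\begin{equation*}
\rH^i(X,\cF(-1))=0
\qquad\text{and}\qquad
\rH^i(X,\cF^\vee(-1))=0
\qquad\text{for } i\in\{0,1\}.
\end{equation*}
By Serre duality, the second vanishing means that $\rH^2(X,\cF)=\rH^3(X,\cF)=0$. The first, combined with~\eqref{eq:restriction} and the fact that $\cU_S$ is spherical, gives
\begin{equation*}
\rH^0(X,\cF)\cong\Hom(\cU_S,\cU_S)=\CC
\qquad\text{and}\qquad
\rH^1(X,\cF)\hookrightarrow\Ext^1(\cU_S,\cU_S)=0.
\end{equation*}
In particular, a nonzero morphism $\varphi\colon\cU_1\to\cU_2$ restricts to an isomorphism on $S$. Then $\det(\varphi)$ is a nonzero section of $\cO_X$, so $\varphi$ is an isomorphism.
\end{proof}

\subsection{Proof of the theorem}\label{ss:proof}

\begin{proof}[Proof of Theorem~\textup{\ref{thm:main}}]
For $\kk=\CC$, the theorem follows from Propositions~\ref{prop:existence-x} and~\ref{prop:unique}.

In general, $X$ is obtained by base change from a threefold $X_0$ over the algebraic closure $\kk_0\subset\kk$ of a finitely generated field, and we can embed $\kk_0$ into $\CC$. An extension of algebraically closed fields does not change the Picard group of a smooth projective variety with $\rH^1(\cO)=0$. So $X_0$ and $X_\CC\coloneqq X_0\times_{\kk_0}\CC$ are prime Fano threefolds of genus $g$. Such an extension also has no effect on whether a given bundle satisfies \ref{it:rank}--\ref{it:gg}.

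The Mukai bundle on $X_\CC$ comes from a vector bundle on $X_0\times\Spec(R)$, for some finitely generated $\kk_0$-subalgebra $R\subset\CC$. Properties \ref{it:rank}--\ref{it:gg} hold over the generic point of $\Spec(R)$, hence, by cohomology and base change, over a dense open subset. A $\kk_0$-point of this subset gives a Mukai bundle on $X_0$, and therefore on $X$.

Finally, let $\cU_1$ and $\cU_2$ be Mukai bundles on $X$. We may choose $\kk_0$ so that both are defined over it. As $\Ext$ groups commute with field extensions, the conclusion of Proposition~\ref{prop:unique} passes from $\CC$ to $\kk_0$ and then to $\kk$. This proves uniqueness and, for $\cU_1=\cU_2$, exceptionality.
\end{proof}

\begin{remark}\label{rem:g4}
The assumption $(r,s)\ne(2,2)$ enters only through Proposition~\ref{prop:vanishing}\ref{it:tangent}, which is false for $g=4$. In that case $\cU_S^\perp\cong\cU_S\cong\cU_S^\vee(-1)$, and the twist of~\eqref{eq:taut} by $\cO_S(-1)$ is a nonzero class in $\Ext^1(\cU_S^\perp,\cU_S^\vee(-2))$. Theorem~\ref{thm:main} also fails for $g=4$, see~\cite[Remark~5.10]{BKM}.
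\end{remark}

\begin{remark}\label{rem:singular}
Let $X$ be a complex prime Fano threefold of genus $g=r\cdot s\ge6$ with factorial terminal singularities. A very general $S\in|H|$ is still a prime K3 surface (see the references in~\cite[Lemma~5.2]{BKM}). Moreover, $X$ is Gorenstein, is smooth along $S$, and satisfies Kodaira vanishing, so Proposition~\ref{prop:extension} remains valid. Three changes are needed in the rest of the existence proof. The conclusion of Lemma~\ref{lem:locally-free} becomes that $\cF$ is maximal Cohen--Macaulay, by local duality. Lemma~\ref{lem:lefschetz} is applied to reflexive sheaves, for which it holds by the Enriques--Severi--Zariski lemma. Lastly, $\cQ=0$ in Proposition~\ref{prop:existence-x} by the depth lemma. We obtain a maximal Cohen--Macaulay sheaf with properties \ref{it:rank}--\ref{it:gg} of Theorem~\ref{thm:main}.

For two such sheaves, Lemma~\ref{lem:lefschetz} applied to $\cHom(\cU_1,\cU_2)(-1)$ yields a morphism $\cU_1\to\cU_2$ that is an isomorphism along $S$. It is then an isomorphism away from a finite set, and so everywhere by reflexivity. This recovers~\cite[Theorem~5.3]{BKM} over $\CC$ for $g\ge6$.
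\end{remark}

\begin{thebibliography}{ACGH}

\bibitem[ACGH]{ACGH}
E.~Arbarello, M.~Cornalba, P.~Griffiths, J.~Harris, \emph{Geometry of algebraic curves. Vol.~I}, Springer, 1985.

\bibitem[BKM1]{BKM}
A.~Bayer, A.~Kuznetsov, E.~Macr\`i, \emph{Mukai bundles on Fano threefolds}, arXiv:2402.07154.

\bibitem[BKM2]{BKM2}
A.~Bayer, A.~Kuznetsov, E.~Macr\`i, \emph{Mukai models of Fano varieties}, arXiv:2501.16157.

\bibitem[CNY]{CNY}
I.~Coskun, H.~Nuer, K.~Yoshioka, \emph{The cohomology of the general stable sheaf on a K3 surface}, arXiv:2106.13047.

\bibitem[Fuj]{Fuj}
T.~Fujita, \emph{Vector bundles on ample divisors}, J. Math. Soc. Japan \textbf{33} (1981), 405--414.

\bibitem[HL]{HL}
D.~Huybrechts, M.~Lehn, \emph{The geometry of moduli spaces of sheaves}, 2nd ed., Cambridge University Press, 2010.

\bibitem[IP]{IP}
V.~Iskovskikh, Yu.~Prokhorov, \emph{Fano varieties}, Algebraic geometry~V, Encyclopaedia Math. Sci. \textbf{47}, Springer, 1999.

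\bibitem[KT]{KT}
A.~Kanemitsu, H.~Tanaka, \emph{Prime Fano threefolds in positive characteristic}, arXiv:2608.21263.

\bibitem[Laz]{Laz}
R.~Lazarsfeld, \emph{Brill--Noether--Petri without degenerations}, J. Differential Geom. \textbf{23} (1986), 299--307.

\bibitem[Lit]{Litt}
D.~Litt, \emph{Non-Abelian Lefschetz hyperplane theorems}, arXiv:1601.07914.

\bibitem[Liu]{Liu}
Y.~Liu, \emph{The cohomology of spherical vector bundles on K3 surfaces}, arXiv:2210.11030.

\bibitem[Muk1]{Muk87}
S.~Mukai, \emph{On the moduli space of bundles on K3 surfaces.~I}, Vector bundles on algebraic varieties (Bombay, 1984), Tata Inst. Fund. Res., 1987, 341--413.

\bibitem[Muk2]{Muk89}
S.~Mukai, \emph{Biregular classification of Fano $3$-folds and Fano manifolds of coindex~$3$}, Proc. Nat. Acad. Sci. U.S.A. \textbf{86} (1989), 3000--3002.

\bibitem[Muk3]{Muk02}
S.~Mukai, \emph{New developments in the theory of Fano threefolds: vector bundle method and moduli problems}, Sugaku Expositions \textbf{15} (2002), 125--150.

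\bibitem[RS]{RS}
G.~V.~Ravindra, V.~Srinivas, \emph{The Noether--Lefschetz theorem for the divisor class group}, J. Algebra \textbf{322} (2009), 3373--3391.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental}, Lecture Notes in Math. \textbf{224}, Springer, 1971.

\bibitem[Tan]{Tan}
H.~Tanaka, \emph{Mukai bundles and Brill--Noether generality for prime Fano threefolds in positive characteristic}, arXiv:2608.21260.

\end{thebibliography}

\end{document}
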